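\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cG}{\mathcal G}
\newcommand{\dl}{\mathrm d}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Lindeberg replacement and weak approximation]
{Lindeberg replacement and weak approximation of semilinear SPDE with L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

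\begin{abstract}
We give a short proof of the theorem of Andersson and Lindner on the weak
convergence rate of fully discrete schemes for semilinear parabolic equations
with additive square-integrable L\'evy noise and path-dependent test functions.
Malliavin calculus is replaced by one deterministic Taylor estimate and the
independence of the noise increments. The argument also reaches the endpoint
rate up to a logarithm and allows the noise to have a Gaussian part.
\end{abstract}

\maketitle

\section{Introduction}

Numerical schemes for stochastic partial differential equations (SPDE) usually
approximate expectations of smooth functionals at twice the rate at which they
approximate the solution in mean square. For Gaussian noise, results of this kind
can be found in \cite{AKoL,AKrL,BHS,Debussche,Wang}, among many others, and for
linear equations with L\'evy noise in \cite{AL17,KLS,LS}. Andersson and Lindner
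\cite{AL} obtained the first such result for semilinear equations with jump
noise. The purpose of this article is to prove their theorem by elementary means.

The equation in question is
\begin{equation}\label{eq:spde}
\dl X(t)+AX(t)\,\dl t=F(X(t))\,\dl t+\dl L(t),\quad t\in[0,T],\quad X(0)=X_0,
\end{equation}
posed in a Hilbert space $H$ with a positive definite self-adjoint operator $A$.
Both the drift $F$ and the centered, square-integrable L\'evy process $L$ take
values in the space $\dot H^{\beta-1}$ of the scale generated by $A$, where
$\beta\in(0,1]$. The model case is the heat equation with a Nemytskii drift on a
convex polyhedral domain of dimension at most three, discretized by finite
elements of mesh size $h$ and the linearly implicit Euler method with step $k$.
Let $\tilde X_{h,k}$ be the piecewise constant interpolant of the scheme, and let
\begin{equation}\label{eq:f}
f(x)=\varphi\Big(\int_{[0,T]}x(t)\,\mu_1(\dl t),\ldots,
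\int_{[0,T]}x(t)\,\mu_n(\dl t)\Big),
\end{equation}
where the $\mu_i$ are finite Borel measures and $\varphi\colon H^n\to\R$ has a
Lipschitz continuous Fr\'echet derivative. The result of \cite[Theorem~4.5]{AL}
is that, for each $\gamma\in[0,\beta)$,
\begin{equation}\label{eq:AL}
\big|\E[f(\tilde X_{h,k})-f(X)]\big|\leq C_\gamma\,(h^{2\gamma}+k^\gamma),
\quad h,k\in(0,1).
\end{equation}

The proof in \cite{AL}, which is the only earlier one known to us, carries the
duality method of \cite{AKoL,AKrL} over to the Poisson Malliavin calculus of
\cite{AL17}. It establishes Malliavin regularity of the exact and the discrete
solution, and then time regularity, a local Lipschitz bound for $F$ and an error
estimate in the dual of a refined Malliavin--Sobolev space. A different line of
work is based on Kolmogorov equations and concerns functions of $X(T)$. It
includes the Malliavin-free analysis of an exponential Euler scheme with Gaussian
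noise by Wang \cite{Wang}, and the recent work of Chen, Hong, Lei and Wang
\cite{CHLW} on multiplicative Gaussian and Poisson noise. The latter treats a
spectral method, uses Wiener--Poisson Malliavin calculus and assumes exponential
moments of the jumps, so it does not contain \eqref{eq:AL}.

Our starting point is the approach of Br\'ehier, Hairer and Stuart \cite{BHS}.
They write $X=\Theta(Z)$, where $Z$ solves the linear equation and $\Theta$ is a
deterministic \emph{It\^o map}. They express the numerical solution as
$\Theta(\tilde Z+\zeta)$, with the same map, an approximation $\tilde Z$ of $Z$
and a small residual $\zeta$, and they expand $f\circ\Theta$. For spectral
approximations with commuting Gaussian noise the first order term has mean zero,
because $\tilde Z$ and $Z-\tilde Z$ are independent. As they point out, their
arguments do not directly apply to finite elements or to time stepping.

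We use independence in time instead. Cut $[0,T]$ into blocks of length
$\tau=h^2+k$, and turn $Z$ into $\tilde Z$ by exchanging the contribution of one
block of noise at a time. In each exchange we expand $f\circ\Theta$ around the
path from which that block is omitted, so that the first order term is centered.
The remainder is a product of two factors: the size of the contribution and the
size of its discretization error. At a distance of $i$ blocks these are of order
\[
\tau^{\frac\beta2}\,i^{-\frac{1-\beta}2}\qquad\text{and}\qquad
\tau^{\frac\beta2}\,i^{-\frac{1+\beta}2}.
\]
The weak error is therefore at most a constant times $\tau^\beta$ times a
harmonic sum:
\begin{equation}\label{eq:main}
\big|\E[f(\tilde X_{h,k})-f(X)]\big|
\leq C\,(h^2+k)^\beta\big(1+|\log(h^2+k)|\big),\quad h,k\in(0,1).
\end{equation}
This is Theorem~\ref{thm:main}, and it implies \eqref{eq:AL}. From stochastic
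analysis the proof needs only the $L^2$ integral of deterministic integrands. It
involves no Poisson random measure, no dual spaces of random variables, no time
regularity of $X$, and no derivative of the numerical solution.

The exchange procedure is that of Lindeberg \cite{Lindeberg}; see
\cite{Chatterjee} for its use with general smooth functions of independent
variables. Related telescoping sums on path space are used in \cite{DYJ} for
finite-dimensional Volterra equations with nonsingular kernels and Brownian
noise. Pairing a mildly singular kernel with a more singular error kernel is also
what doubles the rate in \cite{AKrL,AL}. For linear equations and functions of
$X(T)$, the endpoint rate with a logarithm is due to Kov\'acs, Lindner and
Schilling \cite{KLS}. What we add is the combination of block replacement with a
Taylor estimate for the It\^o map that is pointwise in time
(Proposition~\ref{prop:taylor}).

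Section~\ref{sec:prel} fixes notation and recalls the stochastic integral.
Section~\ref{sec:ito} contains the assumptions on the equation
(Subsection~\ref{subsec:ass}) and the deterministic estimate
(Subsection~\ref{subsec:ito}). In Section~\ref{sec:weak} we state the theorem
(Subsection~\ref{subsec:main}), put the scheme in mild form
(Subsection~\ref{subsec:discrete}) and carry out the replacement
(Subsection~\ref{subsec:proof}).

\section{Preliminaries}\label{sec:prel}

\subsection{General notation}

Throughout, $T\in(0,\infty)$ is fixed and $(H,\|\cdot\|)$ is a separable real
Hilbert space. For a path $x\colon[0,T]\to H$ we write $|x|$ for the scalar
function $t\mapsto\|x(t)\|$, and for an $H$-valued random variable $Y$ we put
$\|Y\|_2:=(\E\|Y\|^2)^{1/2}$. The symbol $\lesssim$ stands for an inequality up
to a constant that depends only on the data in the assumptions below. In
particular, the constant never depends on $h$, $k$, time points or summation
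indices.

The space of bounded linear operators between Banach spaces $V_1,V_2$ is
$\cL(V_1,V_2)$. If $G\colon V_1\to V_2$ has a Fr\'echet derivative with Lipschitz
constant $c$, then integration of $G'-G'(x)$ along the segment from $x_2$ to
$x_1$ gives
\begin{equation}\label{eq:elem}
\begin{split}
&\|G(x_1)-G(x_2)-G'(x)(x_1-x_2)\|_{V_2}\\
&\qquad\leq c\,\big(\|x_1-x\|_{V_1}+\|x_2-x\|_{V_1}\big)\|x_1-x_2\|_{V_1}.
\end{split}
\end{equation}

\subsection{L\'evy processes and stochastic integrals}

\begin{assumption}\label{as:L}
$L=(L(t))_{t\in[0,T]}$ is a L\'evy process on a complete probability space
$(\Omega,\mathcal F,\mathbb P)$ with values in a separable real Hilbert space
$U$. It satisfies $\E\|L(t)\|_U^2<\infty$ and $\E L(t)=0$.
\end{assumption}

For an interval $I=(a,b]\subset[0,T]$, let $\cG_I$ be the completed
$\sigma$-algebra generated by $L(t)-L(a)$, $t\in I$. Disjoint intervals give
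independent $\sigma$-algebras. Let $\Psi\colon I\to\cL(U,H)$ be deterministic,
strongly measurable and square-integrable. Then $\int_I\Psi\,\dl L$ is centered
and $\cG_I$-measurable, and It\^o's isometry yields
\begin{equation}\label{eq:ito}
\Big\|\int_I\Psi(s)\,\dl L(s)\Big\|_2^2
\lesssim\int_I\|\Psi(s)\|_{\cL(U,H)}^2\,\dl s;
\end{equation}
see \cite[Chapter~8]{PZ}. Nothing else about $L$ will be used.

\section{The It\^o map for a class of semilinear SPDE}\label{sec:ito}

\subsection{Assumptions on the equation}\label{subsec:ass}

The following conditions are those of \cite[Assumption~3.1]{AL}.

\begin{assumption}\label{as:spde}
Assumption~\ref{as:L} holds, and there are $\beta\in(0,1]$ and
$\delta\in[1-\beta,2)$ with the following properties.
\begin{itemize}
\item[(i)] $A$ is a densely defined, self-adjoint, positive definite operator on
$H$ with compact inverse. We set $S(t):=e^{-tA}$ and denote by $\dot H^\rho$,
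$\rho\in\R$, the associated spaces with norms $\|A^{\rho/2}\cdot\|$.
\item[(ii)] $U=\dot H^{\beta-1}$.
\item[(iii)] $F\colon H\to U$ is Lipschitz continuous. As a map into
$\dot H^{-\delta}$ it is Fr\'echet differentiable, and
$F'\colon H\to\cL(H,\dot H^{-\delta})$ is Lipschitz continuous.
\item[(iv)] $X_0\in\dot H^{2\beta}$.
\end{itemize}
\end{assumption}

We abbreviate
\[
\alpha:=\tfrac{1-\beta}2,\qquad\text{so that}\qquad
2\alpha+\beta=1,\quad 0\leq\alpha<\tfrac12,\quad\alpha\leq\tfrac\delta2<1.
\]
For $r,t>0$ and fixed $\rho\geq0$, $\theta\in[0,1]$, the spectral theorem gives
\begin{gather}
\|S(t)\|_{\cL(\dot H^{-\rho},H)}\lesssim t^{-\rho/2},\qquad
\|(S(t)-S(r))X_0\|\lesssim|t-r|^\beta,\label{eq:S1}\\
\|S(t)-S(r)\|_{\cL(U,H)}\lesssim|t-r|^\theta\min(t,r)^{-\alpha-\theta}.
\label{eq:S2}
\end{gather}
The mild solution of \eqref{eq:spde} is the predictable process $X$ with
$\sup_{t\in[0,T]}\|X(t)\|_2<\infty$ such that, almost surely for each $t$,
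\begin{equation}\label{eq:mild}
\begin{split}
X(t)&=Z(t)+\int_0^tS(t-s)F(X(s))\,\dl s,\\
Z(t)&:=S(t)X_0+\int_0^tS(t-s)\,\dl L(s).
\end{split}
\end{equation}
It exists and is unique up to modification by the usual fixed point argument.

\subsection{A regularity result for the It\^o map}\label{subsec:ito}

This subsection is deterministic. By \eqref{eq:S1} and
Assumption~\ref{as:spde}(iii) we can choose $c>0$ so large that, for all
$t\in(0,T]$, the map $S(t)F\colon H\to H$ and its derivative are both Lipschitz
continuous with constant $\kappa(t):=c\,t^{-\delta/2}$. For Borel functions
$\phi\colon[0,T]\to[0,\infty]$ put
\[
K\phi(t):=\int_0^t\kappa(t-s)\phi(s)\,\dl s,\qquad
R\phi:=\sum_{i=0}^\infty K^i\phi .
\]
Thus $R\phi(t)=\int\phi\,\dl R_t$ for the measure $R_t(B):=R\mathbf 1_B(t)$.

Fix a finite Borel measure $\mu$ on $[0,T]$; for \eqref{eq:f} it will be
$\sum_i\mu_i$. The paths of $Z$ need not be bounded in $H$, and $\mu$ may have
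atoms. We therefore work in an $L^1$ space adapted to $\mu$, obtained by the
standard renorming that makes an operator of small spectral radius a contraction.

\begin{lemma}\label{lem:pi}
For any value of $c>0$ the following holds.
\begin{itemize}
\item[(i)] $R1$ is bounded, and there is a finite Borel measure $\pi\geq\mu$ on
$[0,T]$ such that $\int K\phi\,\dl\pi\leq\frac12\int\phi\,\dl\pi$ for all Borel
functions $\phi\geq0$.
\item[(ii)] Let $\phi,\psi\geq0$ be Borel functions. Suppose that
$\phi\leq\psi+K\phi$ holds everywhere and $\phi$ is bounded, or that it holds
$\pi$-a.e.\ and $\phi\in L^1(\pi)$. Then $\phi\leq R\psi$ everywhere or
$\pi$-a.e., respectively.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\lambda>0$ with $\int_0^T\kappa(t)e^{-\lambda t}\,\dl t\leq\frac14$. By
induction, $K^i1(t)\leq4^{-i}e^{\lambda t}$. Hence $R1$ is bounded, and
$\int\phi\,\dl\pi:=\sum_{i\geq0}2^i\int K^i\phi\,\dl\mu$ defines a measure with
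the properties in (i). In particular, $K$ preserves inequalities that hold
$\pi$-a.e. In (ii) we may thus iterate to get $\phi\leq R\psi+K^i\phi$, and
$K^i\phi\to0$ uniformly or in $L^1(\pi)$, respectively.
\end{proof}

On the separable Banach space $\cX:=L^1([0,T],\pi;H)$ define
\[
\cN(x)(t):=\int_0^tS(t-s)F(x(s))\,\dl s.
\]
The integrand has norm $\lesssim\kappa(t-s)(1+\|x(s)\|)$, and
$|\cN(x)-\cN(y)|\leq K|x-y|$. By Lemma~\ref{lem:pi}(i), $\cN$ is a well-defined
contraction of $\cX$ with constant $\frac12$. Consequently the It\^o map
\[
\Theta:=(\id-\cN)^{-1}\colon\cX\to\cX
\]
exists and is Lipschitz continuous with constant $2$.

\begin{prop}[Taylor estimate]\label{prop:taylor}
Let Assumption~\ref{as:spde} hold, let $f\colon\cX\to\R$ have a Lipschitz
continuous Fr\'echet derivative, and set $g:=f\circ\Theta$. There are a finite
Borel measure $\Pi$ on $[0,T]^2$ and a continuous function
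$\ell\colon\cX\times\cX\to\R$, linear in its second argument and with
$|\ell(z,y)|\lesssim(1+\|z\|_\cX)\|y\|_\cX$, such that for all $z,u,v\in\cX$
\begin{equation}\label{eq:taylor}
\begin{split}
&|g(z+u)-g(z+v)-\ell(z,u-v)|\\
&\qquad\lesssim(1+\|z\|_\cX)\int_{[0,T]^2}
\big(\|u(s)\|+\|v(s)\|\big)\,\|u(t)-v(t)\|\,\Pi(\dl s,\dl t).
\end{split}
\end{equation}
\end{prop}

\begin{proof}
For $x,y\in\cX$ let $(B_xy)(t):=\int_0^tS(t-s)F'(x(s))y(s)\,\dl s$. Then
\[
|B_xy|\leq K|y|,\qquad
|B_xy-B_{\bar x}y|\leq K\big(\min(2,|x-\bar x|)\,|y|\big).
\]
So $\|B_x\|_{\cL(\cX,\cX)}\leq\frac12$, and $(x,y)\mapsto B_xy$ is continuous by
dominated convergence. The Neumann series now shows that
\[
\ell(z,y):=f'(\Theta(z))\,(\id-B_{\Theta(z)})^{-1}y
\]
is continuous and satisfies the stated bound.

Put $x:=\Theta(z)$, $x_1:=\Theta(z+u)$ and $x_2:=\Theta(z+v)$. We have
$|x_1-x_2|\leq|u-v|+K|x_1-x_2|$, and likewise for $x_1-x$ and $x_2-x$. By
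Lemma~\ref{lem:pi}(ii), $\pi$-a.e.,
\[
|x_1-x|+|x_2-x|\leq p:=R(|u|+|v|),\qquad|x_1-x_2|\leq q:=R|u-v|.
\]
Let $e:=\cN(x_1)-\cN(x_2)-B_x(x_1-x_2)$. Applying \eqref{eq:elem} to $S(t-s)F$
under the integral gives $|e|\leq K(pq)$, whence $\|e\|_\cX\leq\int pq\,\dl\pi$.
Moreover $(\id-B_x)(x_1-x_2)=u-v+e$, and therefore
\[
f'(x)(x_1-x_2)=\ell(z,u-v)+\ell(z,e).
\]
By \eqref{eq:elem} for $f$, the left side of \eqref{eq:taylor} is at most
\begin{align*}
&|f(x_1)-f(x_2)-f'(x)(x_1-x_2)|+|\ell(z,e)|\\
&\qquad\lesssim\int p\,\dl\pi\int q\,\dl\pi+(1+\|z\|_\cX)\int pq\,\dl\pi .
\end{align*}
This proves \eqref{eq:taylor}, for any Borel representatives of $u$ and $v$, with
\[
\Pi:=\iint R_r\otimes R_{r'}\,\pi(\dl r)\,\pi(\dl r')
+\int R_r\otimes R_r\,\pi(\dl r).
\]
The measure $\Pi$ is finite because $\pi$ is finite and $R1$ is bounded.
\end{proof}

\section{Weak approximation for a class of semilinear SPDE}\label{sec:weak}

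\subsection{The main result and an application}\label{subsec:main}

\begin{assumption}[Discretization]\label{as:disc}
For $h\in(0,1)$, let $V_h\subset H$ be a finite-dimensional subspace with
orthogonal projection $P_h$, and let $A_h$ be a linear operator on $V_h$. For
$k\in(0,1)$ put $t_m:=mk$, $M:=\lfloor T/k\rfloor$ and
$S_{h,k}:=(\id+kA_h)^{-1}P_h$. For each $\sigma\in[0,2]$ and
$\rho\in[-\sigma,\min(1,2-\sigma)]$ there is a constant $D_{\rho,\sigma}$ such
that, for all $h,k\in(0,1)$ and $1\leq m\leq M$,
\begin{equation}\label{eq:det}
\big\|(S_{h,k}^m-S(t_m))A^{\rho/2}\big\|_{\cL(H,H)}
\leq D_{\rho,\sigma}\,t_m^{-(\rho+\sigma)/2}\,(h^\sigma+k^{\sigma/2}).
\end{equation}
\end{assumption}

This is \cite[Assumption~4.1]{AL} without the separate stability bound required
there. For piecewise linear finite elements it is verified in
\cite[Section~5]{AKrL}. We use \eqref{eq:det} only for the three admissible pairs
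$(\rho,\sigma)=(1-\beta,0)$, $(1-\beta,2\beta)$ and $(-2\beta,2\beta)$. The first
of them shows that $S_{h,k}^m$ extends to an element of $\cL(U,H)$.

The scheme is given by $X_{h,k}^0:=P_hX_0$ and, for $1\leq m\leq M$,
\begin{equation}\label{eq:scheme}
X_{h,k}^m:=S_{h,k}^mX_0+\sum_{j=0}^{m-1}S_{h,k}^{m-j}
\big(kF(X_{h,k}^j)+L(t_{j+1})-L(t_j)\big).
\end{equation}
Its interpolant is $\tilde X_{h,k}(t):=X_{h,k}^{\lfloor t/k\rfloor}$,
$t\in[0,T]$.

\begin{assumption}[Test function]\label{as:f}
$\mu$ is a finite Borel measure on $[0,T]$, and
$f\colon L^1([0,T],\mu;H)\to\R$ has a Lipschitz continuous Fr\'echet derivative.
\end{assumption}

Every functional \eqref{eq:f} satisfies this with $\mu=\sum_i\mu_i$, since it is
the composition of $\varphi$ with a bounded linear map.

\begin{theorem}[Weak convergence]\label{thm:main}
Under Assumptions~\ref{as:spde}, \ref{as:disc} and \ref{as:f}, the estimate
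\eqref{eq:main} holds with a constant $C$ independent of $h$ and $k$. In
particular, \eqref{eq:AL} holds for every $\gamma\in[0,\beta)$.
\end{theorem}

The proof is given in the next two subsections. The application to covariances in
\cite[Corollary~4.6]{AL} inherits the improved rate.

\begin{corollary}[Covariances]
In the setting of Theorem~\ref{thm:main}, fix $s_1,s_2\in[0,T]$ and
$\psi_1,\psi_2\in H$. Put $Y_i:=\langle X(s_i),\psi_i\rangle$ and
$\tilde Y_i:=\langle\tilde X_{h,k}(s_i),\psi_i\rangle$. Then
$|\mathrm{Cov}(\tilde Y_1,\tilde Y_2)-\mathrm{Cov}(Y_1,Y_2)|$ is bounded by the
right side of \eqref{eq:main}, for a suitable $C$.
\end{corollary}

\begin{proof}
With $\mu=\delta_{s_1}+\delta_{s_2}$, the theorem gives this bound for
$|\E[\tilde Y_1\tilde Y_2-Y_1Y_2]|$ and for $|\E[\tilde Y_i-Y_i]|$. In particular
the means $\E\tilde Y_i$ are uniformly bounded, so the bound also holds for
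$|\E\tilde Y_1\,\E\tilde Y_2-\E Y_1\,\E Y_2|$.
\end{proof}

\subsection{The discrete solution in mild form}\label{subsec:discrete}

From now on we write $\tau:=h^2+k\in(0,2)$ and $\tilde X:=\tilde X_{h,k}$. For
$t\in[0,T]$ and $m=\lfloor t/k\rfloor$ set $\tilde x_0(t):=S_{h,k}^mP_hX_0$ and
\[
\tilde S(t,s):=\sum_{j=0}^{m-1}\mathbf 1_{(t_j,t_{j+1}]}(s)\,S_{h,k}^{m-j}.
\]
Then \eqref{eq:scheme} reads
\begin{equation}\label{eq:mild2}
\tilde X(t)=\tilde x_0(t)+\int_0^t\tilde S(t,s)F(\tilde X(s))\,\dl s
+\int_0^t\tilde S(t,s)\,\dl L(s).
\end{equation}

\begin{lemma}\label{lem:disc}
Let Assumptions~\ref{as:spde} and \ref{as:disc} hold. For $t\in[0,T]$ and
$s\in(0,t)$,
\begin{gather}
\|\tilde S(t,s)-S(t-s)\|_{\cL(U,H)}
\lesssim(t-s)^{-\alpha}\min\Big(1,\frac\tau{t-s}\Big)^\beta,\label{eq:ker}\\
\|\tilde S(t,s)\|_{\cL(U,H)}+\|S(t-s)\|_{\cL(U,H)}\lesssim(t-s)^{-\alpha},
\label{eq:ker0}\\
\|\tilde x_0(t)-S(t)X_0\|\lesssim\tau^\beta,\qquad\|\tilde X(t)\|_2\lesssim1.
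\label{eq:init}
\end{gather}
\end{lemma}

\begin{proof}
Let $m=\lfloor t/k\rfloor$. For \eqref{eq:ker} we must bound its left side by a
multiple of $\tau^\theta(t-s)^{-\alpha-\theta}$ for $\theta=0$ and
$\theta=\beta$. If $s>t_m$, then $\tilde S(t,s)=0$ and $t-s<\tau$, so
\eqref{eq:S1} suffices. Otherwise $s\in(t_j,t_{j+1}]$ with $j<m$. Then
$r:=t_{m-j}\geq k$ satisfies $|r-(t-s)|\leq k$, and hence $r\geq(t-s)/2$. By
\eqref{eq:det} with $(\rho,\sigma)=(1-\beta,2\theta)$ and by \eqref{eq:S2},
\[
\|S_{h,k}^{m-j}-S(r)\|_{\cL(U,H)}+\|S(r)-S(t-s)\|_{\cL(U,H)}
\lesssim\tau^\theta(t-s)^{-\alpha-\theta}.
\]
This proves \eqref{eq:ker}, and \eqref{eq:ker0} follows with \eqref{eq:S1}.

For $m\geq1$, the first bound in \eqref{eq:init} follows from \eqref{eq:det} with
$(\rho,\sigma)=(-2\beta,2\beta)$ and \eqref{eq:S1}. For $m=0$ use \eqref{eq:S1}
and $\|P_hX_0-X_0\|\leq\|S_{h,k}X_0-X_0\|\lesssim\tau^\beta$, which holds because
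$S_{h,k}X_0\in V_h$. (If $M=0$, then $\tau>T$ and the bound is trivial.)

Finally, $\phi(t):=\|\tilde X(t)\|_2$ takes finitely many values, all finite by
induction in \eqref{eq:scheme}. By \eqref{eq:mild2}, \eqref{eq:ito},
\eqref{eq:ker0} and the linear growth of $F$,
\[
\phi(t)\lesssim1+\int_0^t(t-s)^{-\delta/2}\phi(s)\,\dl s,
\]
where we used $2\alpha<1$ and $\alpha\leq\delta/2$. Lemma~\ref{lem:pi}, applied
with a suitable $c$ independent of $h$ and $k$, gives $\phi\lesssim1$.
\end{proof}

\subsection{Proof of the main result}\label{subsec:proof}

Let $\pi$, $\cX$ and $\Theta$ be as in Subsection~\ref{subsec:ito}, for the
measure $\mu$ of Assumption~\ref{as:f}. Since $\mu\leq\pi$, the function $f$ has
a Lipschitz continuous derivative on $\cX$. Let $g$, $\ell$ and $\Pi$ be given by
Proposition~\ref{prop:taylor}. None of these objects depends on $h$ or $k$. We
regard jointly measurable processes $Y$ as random elements of $\cX$ by means of
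Minkowski's inequality,
\begin{equation}\label{eq:mink}
\big(\E\|Y\|_\cX^2\big)^{1/2}\leq\pi([0,T])\sup_{t\in[0,T]}\|Y(t)\|_2.
\end{equation}

\subsubsection*{Step 1: The blocks}
Let $J:=\lceil T/\tau\rceil$ and $I_j:=((j-1)\tau,j\tau]\cap[0,T]$ for
$1\leq j\leq J$. Define
\[
\xi_j(t):=\int_{I_j\cap(0,t]}S(t-s)\,\dl L(s),\qquad
\tilde\xi_j(t):=\int_{I_j\cap(0,t]}\tilde S(t,s)\,\dl L(s).
\]
The process $\tilde\xi_j$ is piecewise constant, and $\xi_j$ is mean-square
continuous by \eqref{eq:ito}, \eqref{eq:S1} and \eqref{eq:S2} with
$0<\theta<\beta/2$. So we may take $\cG_{I_j}\otimes\mathcal B([0,T])$-measurable
versions of both. The pairs $(\xi_j,\tilde\xi_j)$ are then independent, centered,
square-integrable random elements of $\cX\times\cX$. We have
$Z=S(\cdot)X_0+\sum_j\xi_j$, and we put
$\tilde Z:=S(\cdot)X_0+\sum_j\tilde\xi_j$.

Let $n_j(t):=\lceil t/\tau\rceil-j+1$. If $n_j(t)\leq0$, then
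$\xi_j(t)=\tilde\xi_j(t)=0$. If $n_j(t)\geq1$, then
\begin{equation}\label{eq:ab}
\begin{split}
a_j(t)&:=\|\tilde\xi_j(t)\|_2+\|\xi_j(t)\|_2
\lesssim\tau^{\beta/2}\,n_j(t)^{-\alpha},\\
b_j(t)&:=\|\tilde\xi_j(t)-\xi_j(t)\|_2
\lesssim\tau^{\beta/2}\,n_j(t)^{-\alpha-\beta}.
\end{split}
\end{equation}
To see this, insert \eqref{eq:ker0} and \eqref{eq:ker} into \eqref{eq:ito}. For
$n_j(t)\leq2$ the resulting integrals are at most
$\int_0^{2\tau}r^{-2\alpha}\,\dl r\lesssim\tau^\beta$. For $n_j(t)\geq3$ we
integrate over an interval of length $\tau$ on which
$t-s\geq(n_j(t)-2)\tau\geq n_j(t)\tau/3$, and $\tau^{1-2\alpha}=\tau^\beta$.

For $s,t\in[0,T]$, both $n_j(s)$ and $n_j(t)$ are at least $i:=n_j(\min(s,t))$,
and different $j$ give different integers $i\leq J$. The product $a_j(s)b_j(t)$
vanishes unless $i\geq1$. As $2\alpha+\beta=1$, we obtain from \eqref{eq:ab} that
\begin{equation}\label{eq:harmonic}
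\sup_{s,t\in[0,T]}\sum_{j=1}^Ja_j(s)\,b_j(t)
\lesssim\tau^\beta\sum_{i=1}^J\frac1i\leq\tau^\beta(1+\log J).
\end{equation}

\subsubsection*{Step 2: Replacement}
Set
\[
W_j:=S(\cdot)X_0+\sum_{i<j}\tilde\xi_i+\sum_{i>j}\xi_i.
\]
Then $W_1+\xi_1=Z$, $W_J+\tilde\xi_J=\tilde Z$ and
$W_j+\tilde\xi_j=W_{j+1}+\xi_{j+1}$ for $j<J$. Each of $W_j(t)$ and $\tilde Z(t)$
is $S(t)X_0$ plus a stochastic integral whose integrand has norm
$\lesssim(t-s)^{-\alpha}$. By \eqref{eq:ito} and \eqref{eq:mink},
\begin{equation}\label{eq:W}
\E\|W_j\|_\cX^2+\E\|\tilde Z\|_\cX^2\lesssim1.
\end{equation}

We apply \eqref{eq:taylor} with $(z,u,v)=(W_j,\tilde\xi_j,\xi_j)$ and use twice
that $W_j$ is independent of $(\xi_j,\tilde\xi_j)$. First, the integrable random
variable $\ell(W_j,\tilde\xi_j-\xi_j)$ has mean zero, because $\ell(z,\cdot)$ is
a bounded linear functional and $\tilde\xi_j-\xi_j$ is centered. Second, the
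expectation of the right side of \eqref{eq:taylor} factorizes; this is why second
moments of $L$ suffice. With the Cauchy--Schwarz inequality, \eqref{eq:W} and
\eqref{eq:harmonic} we get
\begin{equation}\label{eq:swap}
\begin{split}
\big|\E[g(\tilde Z)-g(Z)]\big|
&\leq\sum_{j=1}^J\E\big|g(W_j+\tilde\xi_j)-g(W_j+\xi_j)
-\ell(W_j,\tilde\xi_j-\xi_j)\big|\\
&\lesssim\sum_{j=1}^J\big(1+\E\|W_j\|_\cX\big)
\int_{[0,T]^2}a_j(s)\,b_j(t)\,\Pi(\dl s,\dl t)\\
&\lesssim\tau^\beta(1+\log J).
\end{split}
\end{equation}

\subsubsection*{Step 3: The residual}
By \eqref{eq:mild}, \eqref{eq:mild2} and Fubini's theorem, we have almost surely
$X=\Theta(Z)$ and $\tilde X=\Theta(\tilde Z+\zeta)$ in $\cX$, where
\[
\zeta(t):=\tilde x_0(t)-S(t)X_0
+\int_0^t\big(\tilde S(t,s)-S(t-s)\big)F(\tilde X(s))\,\dl s.
\]
Lemma~\ref{lem:disc} and the linear growth of $F$ give
\[
\|\zeta(t)\|_2\lesssim\tau^\beta+\int_0^\tau r^{-\alpha}\,\dl r
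+\tau^\beta\int_\tau^{J\tau}r^{-\alpha-\beta}\,\dl r
\lesssim\tau^\beta(1+\log J),
\]
since $\beta\leq1-\alpha=\alpha+\beta\leq1$ and $J\tau\leq T+2$. As $f'$ grows at
most linearly and $\Theta$ is Lipschitz continuous,
\begin{equation}\label{eq:res}
\E|f(\tilde X)-g(\tilde Z)|
\lesssim\E\big[(1+\|\tilde X\|_\cX+\|\tilde Z\|_\cX)\,\|\zeta\|_\cX\big]
\lesssim\tau^\beta(1+\log J),
\end{equation}
by the Cauchy--Schwarz inequality, \eqref{eq:init}, \eqref{eq:mink} and
\eqref{eq:W}.

Since $f(X)=g(Z)$ and $J\leq(T+2)/\tau$, adding \eqref{eq:swap} and
\eqref{eq:res} proves \eqref{eq:main}. For $\gamma\in[0,\beta)$, the function
$\tau^{\beta-\gamma}(1+|\log\tau|)$ is bounded on $(0,2)$, and
$\tau^\gamma\leq h^{2\gamma}+k^\gamma$. This gives \eqref{eq:AL} and completes
the proof of Theorem~\ref{thm:main}.\qed

\begin{remark}
It matters that \eqref{eq:taylor} is pointwise in time, so that the sum over $j$
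in \eqref{eq:swap} can be taken before the time integrals. If one bounded each
remainder by $\|a_j\|_{L^2(0,T)}\|b_j\|_{L^2(0,T)}$ instead, \eqref{eq:ab} would
give only $J\,\tau^{1/2}\,\tau^{(1+\beta)/2}$. This is of order $\tau^{\beta/2}$,
the strong rate.
\end{remark}

\end{document}
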